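# Persistent random walks on general context trees. Sharp thresholds for the Brownian scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much memory a random walk can carry and still be forced to scale to Brownian motion. The increments are generated by an arbitrary probabilized context tree whose transition probabilities are bounded away from zero. No renewal structure is assumed, and chains of infinite order ($g$-measures) are included. Let $v_n$ be a non-increasing bound for the influence on the next step of the past older than $n$ steps. All the corresponding walks have a Brownian scaling limit if and only if $v_n=o(n^{-1/2})$. All of them diffuse normally if and only if $\sum v_n/\sqrt n<\infty$. The positive results hold in every dimension and from every initial past. They only use an averaged influence, so that discontinuous kernels are allowed. At the critical order $c/\sqrt n$, however small $c$ is, we construct nearest-neighbour walks that are superdiffusive by a power of $n$.

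## 1. Introduction

In [1], Cénac, Le Ny, de Loynes and Offret study the scaling limits of a walker on $\mathbb Z$ whose probability of turning back depends on the length of its current run. They find a phase transition with respect to the memory. Depending on the tails of the runs, the limit is a Brownian motion, a stable process or a non-Markovian anomalous diffusion. Their model is the first case of a wider programme, which concerns the Persistent Random Walks (PRWs)

$$S_0=0,\qquad S_n=\sum_{k=1}^n f(X_k)\in\mathbb R^d,\tag{1.1}$$

whose letters $X_k$ are produced by a Variable Length Markov Chain (VLMC) with an arbitrary context tree. In general such a walk has no renewal times, and its memory may bear on any feature of the past. The basic question is how much memory is compatible with a Brownian limit

$$\Big\{\Gamma_n^{-1/2}\,(S_{nt}-\mathbf m\,nt)\Big\}_{t\ge0}\ \Longrightarrow\ \{B(t)\}_{t\ge0}.\tag{1.2}$$

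Here $S_t$ is the linear interpolation of the walk, $\Gamma_n$ is a positive definite matrix, $B$ is a standard Brownian motion, and the convergence is in law in the space of continuous paths. We answer this question for uniformly elliptic chains by necessary and sufficient conditions on the decay of the memory.

### 1.1 VLMC structure of the increments

Let $\mathcal A$ be a finite alphabet and $\mathcal L=\mathcal A^{-\mathbb N}$ the set of pasts. Reading a past $x$ from right to left in a complete tree on $\mathcal A$, one reaches a leaf, finite or infinite, called the context of $x$. Each context carries a probability on $\mathcal A$, which we write $q(\cdot\mid x)$. The VLMC is the Markov chain on $\mathcal L$ given by

$$U_n=U_0X_1\cdots X_n,\qquad \mathbb P(X_{n+1}=a\mid U_0,\dots,U_n)=q(a\mid U_n).\tag{1.3}$$

We denote by $A_n\le\infty$ the length of the context of $U_n$. As in [1], infinite contexts are allowed, so $q$ may be any measurable kernel.

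### 1.2 Outline of the article

Section 2 introduces the memory coefficients. Section 3 states the phase diagram, Theorem 3.1, and its two halves, Theorems 3.2 and 3.3. Section 4 discusses them together with earlier work. The two halves are proved in Sections 5 and 6. Section 7 collects two standard lemmas used in Section 6.

## 2. Framework and assumptions

### 2.1 Elementary settings

We write $\mathbb P_x$ for the law of the chain when $U_0=x$, and $\mathbb P_x(w)$ for the probability that the next letters form the word $w$. We set $\|Y\|_p=\sup_x\|Y\|_{L^p(\mathbb P_x)}$. The following holds throughout.

**Assumption 2.1 (ellipticity).** *There is $\varepsilon>0$ such that $q(a\mid x)\ge\varepsilon$ for all $a$ and $x$. The jumps $f(a)$, $a\in\mathcal A$, do not lie in an affine hyperplane of $\mathbb R^d$.*

Runs therefore have exponential tails, and any anomaly must come from long-range dependence. A PRW is called *simple* if $\mathcal A=\{-1,1\}$, $f(a)=a$ and $\varepsilon=1/4$.

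### 2.2 Memory coefficients

For a finite word $w$, let

$$\omega(w)=\sup_{y,z\in\mathcal L}\ \sum_{a\in\mathcal A}|q(a\mid yw)-q(a\mid zw)|.$$

This vanishes unless $w$, read from right to left, is an internal node of the tree. Define

$$\operatorname{var}_n=\max_{w\in\mathcal A^n}\omega(w)\qquad\text{and}\qquad h_n=\|\omega(X_1\cdots X_n)\|_2 .\tag{2.1}$$

The first is the classical variation of the kernel. The second is an averaged version, and

$$h_n\le\operatorname{var}_n,\qquad h_n^2\le4\sup_x\mathbb P_x(A_n>n).\tag{2.2}$$

The sequence $h_n$ is non-increasing, by the Markov property and the inequality $\omega(aw)\le\omega(w)$.

### 2.3 Normalizing functions

Fix a past $o$ and set

$$\Gamma_n=\operatorname{Cov}_o(S_n)\qquad\text{and}\qquad\Lambda(n)=\frac1{\sqrt\varepsilon}\sum_{k=1}^n\frac{h_k}{\sqrt k}.\tag{2.3}$$

By Assumption 2.1, $\Gamma_n$ is positive definite for $n\ge1$.

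## 3. Statements of the results

**Theorem 3.1.** *Let $(v_n)_{n\ge1}$ be a non-increasing positive sequence.*

*1) The following are equivalent.*

- *(a) $v_n=o(n^{-1/2})$.*
- *(b) Every PRW with $h_n=O(v_n)$ satisfies (1.2), from every initial distribution.*
- *(c) For every simple PRW with $\operatorname{var}_n\le v_n$, there are an initial distribution and constants $c_n$, $a_n$ such that $(S_n-c_n)/a_n$ converges to the standard normal law.*

*2) The following are equivalent.*

- *(a) $\sum_n v_n/\sqrt n<\infty$.*
- *(b) Every PRW with $h_n=O(v_n)$ satisfies (1.2), from every initial distribution, and $\Gamma_n/n$ has a positive definite limit.*
- *(c) For every simple PRW with $\operatorname{var}_n\le v_n$, there are an initial distribution and constants $c_n$ such that $(S_n-c_n)/\sqrt n$ is tight.*

This theorem is split and made quantitative below.

### 3.1 Brownian situation

**Theorem 3.2 (Brownian situation).** *There are absolute constants $c_0,C>0$ with the following properties.*

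*1) If $\limsup\sqrt n\,h_n\le c_0\sqrt\varepsilon$, the drift $\mathbf m=\lim\mathbb E_xS_n/n$ exists and does not depend on $x$. Moreover, there is a constant $C_*$, depending on the walk, such that for all unit vectors $\vartheta$, all $x$ and all $n\ge1$,*

$$C_*^{-1}e^{-C\Lambda(n)}\le\frac{\operatorname{Var}_x\langle\vartheta,S_n\rangle}{n}\le C_*e^{C\Lambda(n)}.\tag{3.1}$$

*2) If $h_n=o(n^{-1/2})$, then (1.2) holds uniformly in the initial past, and $\langle\vartheta,\Gamma_n\vartheta\rangle/n$ is slowly varying for every $\vartheta\ne0$.*

*3) If $\sum h_n/\sqrt n<\infty$, then 2) applies and $\Gamma_n/n$ has a positive definite limit.*

By (2.2), this gives criteria that only involve the lengths of the contexts.

**Corollary 3.1.** *Let $\alpha_n=\sup_x\mathbb P_x(A_n>n)$. If $\alpha_n=o(1/n)$, the scaling limit is Brownian. If $\sum(\alpha_n/n)^{1/2}<\infty$, the diffusion is normal.*

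Every word of length $n$ has probability at most $(1-\varepsilon)^n$. The second condition therefore holds on every tree of subexponential growth, whatever the elliptic probabilities on its leaves.

### 3.2 Anomalous situation

**Theorem 3.3 (anomalous situation).** *Let $(v_n)$ be non-increasing and positive. In each case below there is a simple PRW, with $\operatorname{var}_n\le v_n$ for all $n$, which has the stated property under every initial distribution.*

*1) With absolute constants $c,C>0$, one has $\mathbb E S_n^4\le C(\operatorname{Var}S_n)^2$ and*

$$\frac{\operatorname{Var}S_n}{n}\ge c\exp\Big(c\sum_{k=1}^n\frac{\min(v_k,k^{-1/2})}{\sqrt k}\Big).\tag{3.2}$$

*2) If $\limsup\sqrt n\,v_n>0$, no sequence $(S_n-c_n)/a_n$ converges to the standard normal law.*

*3) If $\liminf\sqrt n\,v_n>0$, there are $H>1/2$ and $c>0$ such that $\operatorname{Var}S_n\ge cn^{2H}$. The processes $\{S_{nt}/\sqrt{\operatorname{Var}S_n}\}_{t\ge0}$ are tight. Every limit point has variance $1$ at time $1$, and its paths are locally Hölder of every order less than $H$. In particular, it is neither a Lévy process nor a martingale.*

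## 4. Comments and contributions

### 4.1 About the three theorems

Theorem 3.1 follows from the other two. In both parts, (a) implies (b) by Theorem 3.2, and (b) implies (c) by (2.2). In part 1), (c) implies (a) by Theorem 3.3.2.

In part 2), suppose that $\sum v_n/\sqrt n=\infty$. By Cauchy condensation, the sum in (3.2) also diverges, so $\operatorname{Var}S_n/n\to\infty$ for the walk of Theorem 3.3.1. By the Paley–Zygmund inequality, two independent copies of $S_n$ differ by at least $\sqrt{\operatorname{Var}S_n}$ with probability bounded below. Thus (c) fails.

The bounds (3.1) and (3.2) match up to the constant in the exponent. For instance, square summable variations are $o(n^{-1/2})$ by monotonicity, so they always give a Brownian limit. They do not always give normal diffusion. For $v_n=1/(\sqrt n\log(n+1))$, the variance is at most $n$ times a power of $\log n$, and a positive power does occur.

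### 4.2 Around chains of infinite order

The study of these chains goes back to Doeblin and Fortet [2], and the classical theory assumes summable variations. Limit theorems for their partial sums have been obtained by renewal or regeneration methods [1, 3, 4]. The closest result we know is the invariance principle of Gallesco and Takahashi [5], for a range of polynomially decaying, square summable variations. To our knowledge, no optimal condition was known, with or without the normalization $\sqrt n$.

More is known about stationary measures. Uniqueness holds for square summable variations [6], for variations $o(n^{-1/2})$ [7], and when $\limsup\sqrt n\operatorname{var}_n\log q<2$ [8]. It can fail [9], even with variations in $\ell^{2+\eta}$ [10]. For discontinuous kernels, existence and uniqueness under conditions on the lengths of the contexts, including conditions on $\alpha_n$, are studied in [11].

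### 4.3 Phase transition with respect to the memory

In Theorem 3.3 one may replace $v_n$ by $\min(v_n,\frac12n^{-1/2})$. The examples then have a unique stationary measure by [8]. Anomalous diffusion thus appears inside the uniqueness region.

The heavy-tailed combs of [1] are not elliptic, and our theorems do not cover them. They nevertheless sit at the same critical order. If the turning probability after $n$ steps is asymptotic to $\alpha/n$, the variations measured in Hellinger distance are of order $n^{-1/2}$. Under Assumption 2.1, that distance is equivalent to ours. Beyond the threshold, Hammond and Sheffield [12] obtain fractional Brownian motions from non-elliptic chains with variations of order $n^{-\alpha}$, $\alpha<1/2$.

Our counterexamples have infinite contexts, and we do not claim that Corollary 3.1 is optimal. We also do not identify the limit points in Theorem 3.3.3.

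### 4.4 On the methods

Coupling by blocks of geometrically growing length, with Hellinger estimates, is due to Johansson, Öberg and Pollicott [7]. The form of Theorem 3.2, a slowly varying correction that disappears under a dyadic summability condition, parallels Ibragimov's theorem for $\rho$-mixing sequences [13]. Comparing the conditional mean of $S_n$ with its standard deviation is the idea behind [14]. Those results assume that the variance diverges, together with a mixing or projective condition. Here both kinds of input have to be derived from the kernel, and without square summability the futures of two pasts need not merge in total variation [15].

The main new steps are a bound on the influence of the past in terms of the fluctuations of the walk itself (Lemma 5.3), and a polynomial lower bound on these fluctuations (Lemma 5.4). The counterexamples superpose rules acting at different scales, as in [9, 10], and are analysed through Gordin's martingale decomposition [16]. Their particular feature is that each scale reacts to the innovations left by the smaller ones.

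## 5. Proof of Theorem 3.2

### 5.1 Sketch of the proof and preliminaries

The proof has three steps.

**Step 1.** Changing the past moves $S_n$ by a small fraction of its fluctuations, up to an error that grows like a small power of $n$.

**Step 2.** The fluctuations grow at least like $n^{1/5}$.

**Step 3.** The error is therefore eventually dominated, and from then on the variance is almost additive.

Until the end of Section 5.5 we take $d=1$ and $\max f-\min f=1$. Constants $C,c$ are absolute. Constants $C_*,c_*$ and all $o(\cdot)$ terms may depend on $\varepsilon$ and $(h_n)$, but **not on $f$ or on the past**.

The sequence $\sup_x\mathbb E_xS_n$ is subadditive and $\inf_x\mathbb E_xS_n$ is superadditive. Hence $\mathbf m=\lim n^{-1}\sup_x\mathbb E_xS_n$ satisfies $\inf_x\mathbb E_xS_n\le \mathbf mn\le\sup_x\mathbb E_xS_n$ for all $n$. We replace $f$ by $f-\mathbf m$, so that $|f|\le1$.

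Let $d_k(x,y)$ be the $L^1$-Wasserstein distance between the laws of $S_k$ under $\mathbb P_x$ and $\mathbb P_y$. Put

$$\sigma_j=\max_{k\le2^j}\|S_k\|_2,\qquad\rho_j=\max_{k\le2^j}\inf_x\|S_k\|_{L^2(\mathbb P_x)},\qquad D_j=\max_{k\le2^j}\sup_{x,y}d_k(x,y).$$

Then $\sqrt{\varepsilon/2}\le\rho_j\le\sigma_j$ and $\sigma_{j+1}\le2\sigma_j$. The choice of $\mathbf m$ gives

$$|\mathbb E_xS_k|\le D_j\qquad(k\le2^j).\tag{5.1}$$

**Lemma 5.1.** *For $k\le2^j$, one has $\|S_k\|_4\le C(\rho_j+D_j+1)$.*

*Proof.* Let $n=2^j$ and $s=\rho_j+D_j+1$. Then $\mathbb E_x|S_k|\le s$ for all $x$ and all $k\le n$. Let $T$ be the first time at which $|S_T|>8s$. The strong Markov property and Markov's inequality give

$$\tfrac34\,\mathbb P_x(T\le n)\le\mathbb P_x(|S_n|>4s)\le\tfrac14 .$$

Since $|S_T|\le9s$, iteration yields $\mathbb P_x(\max_{k\le n}|S_k|>9sl)\le3^{-l}$ for every integer $l\ge1$. ∎

### 5.2 Block coupling

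For laws $P,Q$ on $\mathcal A^n$, let $H(P,Q)^2=\sum_w(\sqrt{P(w)}-\sqrt{Q(w)})^2$. By the Cauchy–Schwarz inequality,

$$\sum_w|P(w)-Q(w)|\,|Y(w)|\le H(P,Q)\big(\|Y\|_{L^2(P)}+\|Y\|_{L^2(Q)}\big).\tag{5.2}$$

In particular the total variation distance is at most $H$.

Let $P_k,Q_k$ be the conditional laws of the $k$th letter, and suppose $Q_k\ge\varepsilon$. Bound $H^2$ by the relative entropy, use the chain rule, and bound each term by the chi-square divergence. This gives

$$H(P,Q)^2\le\frac1\varepsilon\sum_{k=1}^n E_P\Big[\Big(\sum_a|P_k(a)-Q_k(a)|\Big)^2\Big].\tag{5.3}$$

Write $H_n(x,y)$ for the distance between the laws of $X_1\cdots X_n$ under $\mathbb P_x$ and $\mathbb P_y$, and set

$$p_j=(2^j/\varepsilon)^{1/2}\,h_{2^{j-1}}\qquad(j\ge1).$$

Since $h$ is non-increasing, $\sum_{i\le j}p_i\le C\Lambda(2^j)$. By (5.3) and Jensen's inequality,

$$\sum_{w\in\mathcal A^{2^{j-1}}}\mathbb P_x(w)\,H_{2^j}(xw,yw)\le p_j\qquad\text{for all }x,y.\tag{5.4}$$

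Let $p_*\le1/256$ be an absolute constant, to be decreased below, and let $c_0=p_*/2$. Under the hypothesis of part 1), there is $j_0$ such that $p_j\le p_*$ for all $j>j_0$. Put $n_0=2^{j_0}$.

Call two pasts *close* if their distance $H_{2n_0}$ is at most $p_{j_0+1}$. By (5.4), for all $x,y$ there is $w\in\mathcal A^{n_0}$ such that $xw$ and $yw$ are close.

Starting from two close pasts, draw successive blocks of lengths $2^j$, $j=j_0+1,j_0+2,\dots$, each by a maximal coupling of its two conditional laws. Let $\mathsf H_j$ be the distance $H$ between these laws. Let $J$ be the index of the first block on which the copies differ, and let $\lambda_j=\mathbb P(J>j)$, with $\lambda_j=1$ for $j\le j_0$.

**Lemma 5.2.** *For $j>j_0$,*

$$\mathbb P(J=j)\le\mathbb E[\mathsf H_j;J\ge j]\le4p_j\lambda_j\qquad\text{and}\qquad\lambda_{j-1}\le(1+4p_j)\lambda_j .$$

*Proof.* The first inequality holds because the coupling is maximal. Next,

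$$\mathbb E[\mathsf H_j;J\ge j]\le p_j\lambda_{j-2}.$$

For $j=j_0+1$ this is closeness. For larger $j$, condition on the blocks before block $j-1$, on the event $\{J>j-2\}$. The probability that both copies then draw $w$ is at most the probability that the first one does, so (5.4) applies.

It follows that $\lambda_j\ge\lambda_{j-1}-p_j\lambda_{j-2}$. As $p_j\le1/4$, induction gives $\lambda_j\ge\lambda_{j-1}/2$. Hence $\lambda_{j-2}\le4\lambda_j$, which proves the second inequality. The last one follows from $\lambda_{j-1}=\lambda_j+\mathbb P(J=j)$. ∎

### 5.3 Influence of the past

Define

$$B_{j_0}=(n_0+1)\varepsilon^{-n_0},\qquad B_j=(1+4p_j)B_{j-1}+8p_j\sigma_j\quad(j>j_0).\tag{5.5}$$

**Lemma 5.3 (Step 1).** *For $j\ge j_0$, one has $D_j\le B_j$.*

*Proof.* Choose $k\le2^j$ and $x,y$ with $d_k(x,y)\ge D_j-1$. If $k\le n_0$, then $D_j\le n_0+1\le B_j$. Otherwise, choose $w\in\mathcal A^{n_0}$ such that $xw$ and $yw$ are close.

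By ellipticity, we can couple the first $n_0$ letters so that both copies draw $w$ on an event of probability $\varepsilon^{n_0}$. Off this event, the first $n_0$ steps create a difference at most $n_0$, and the remaining sums can be coupled at mean distance at most $D_j$. With $\Delta=d_{k-n_0}(xw,yw)$, we get

$$D_j-1\le(1-\varepsilon^{n_0})(D_j+n_0)+\varepsilon^{n_0}\Delta,\qquad\text{hence}\qquad D_j\le\Delta+B_{j_0}.$$

To bound $\Delta$, run the block coupling from $(xw,yw)$. On $\{J>j\}$ the two sums agree. Let $Y_i,Y_i'$ be the contributions of block $i$ to the two sums, truncated at time $k-n_0$. By (5.2) and Lemma 5.2,

$$\mathbb E\big[|Y_i|+|Y_i'|;\,J=i\big]\le2\sigma_i\,\mathbb E[\mathsf H_i;J\ge i]\le8p_i\lambda_i\sigma_i .$$

After block $J$, couple the remaining sums at conditional mean distance at most $D_j$. Thus

$$\Delta\le(1-\lambda_j)D_j+8\sum_{j_0<i\le j}p_i\lambda_i\sigma_i .$$

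The two bounds give $\lambda_jD_j\le B_{j_0}+8\sum_{j_0<i\le j}p_i\lambda_i\sigma_i$. Divide by $\lambda_j$ and use $\lambda_i/\lambda_j\le\prod_{i<l\le j}(1+4p_l)$. The resulting bound is the solution of (5.5). ∎

### 5.4 Polynomial growth of the fluctuations

**Lemma 5.4 (Step 2).** *For all $j$, one has $\rho_j\ge c_*2^{j/5}$.*

*Proof.* We use the conditional characteristic function

$$\varphi(n,t)=\sup_x\mathbb E_x\Big|\mathbb E_x\big[e^{itS_n}\mid X_{n+1},\dots,X_{2n}\big]\Big| .$$

*(a) One has $\varphi(n,\pi)\le3/4$ for all $n\ge C_*$.*

Let $n\ge n_0$, and let $G$ be a complex function on $\mathcal A^n$ with $|G|\le1$. For $0\le k\le n$ and a sequence of letters $y=y_1y_2\cdots$, put

$$\Phi_k(y)=\exp\Big(i\pi\sum_{l\le n-k}f(y_l)\Big)\,G(y_{n-k+1}\cdots y_{2n-k}),\qquad\beta_k=\sup_x|\mathbb E_x\Phi_k(X)|,$$

where $X=X_1X_2\cdots$. Set $\beta_k=1$ for $k>n$. It suffices to bound $\beta_0$ uniformly in $G$.

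Let $k$ be the smallest maximizer of $\beta_k-k/n$ over $k\ge0$. This quantity is non-negative at $0$ and non-positive from $n$ on, so $k<n$. Also $\beta_0\le\beta_k$, and for every word $u$ of length $l$ and every past $x$,

$$|\mathbb E_x\Phi_k(uX)|\le\beta_{k+l}\le\beta_k+l/n.\tag{5.6}$$

Take letters $a,b$ with $f(a)-f(b)=1$. Since $k<n$, we have $\Phi_k(ay)=-\Phi_k(by)$ for all $y$. Given a past $z$, choose $w\in\mathcal A^{n_0}$ such that $zaw$ and $zbw$ are close. Under $\mathbb P_z$, each of the words $aw$ and $bw$ has probability at least $\eta=\varepsilon^{n_0+1}$. Therefore

$$|\mathbb E_z\Phi_k(X)|\le(1-2\eta)\Big(\beta_k+\frac{n_0+1}n\Big)+\eta\,\big|\mathbb E_{zaw}\Phi_k(awX)-\mathbb E_{zbw}\Phi_k(awX)\big| .$$

Let $2n\le2^j<4n$, and run the block coupling from $(zaw,zbw)$. On $\{J>j\}$ the two values of $\Phi_k$ agree. The word $aw$ followed by the blocks up to the one of index $l$ has length at most $2^{l+1}$. By (5.6), the last modulus is thus at most

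$$2\sum_{j_0<l\le j}\mathbb P(J=l)\,\big(\beta_k+2^{l+1}/n\big).$$

Choose $z$ with $|\mathbb E_z\Phi_k(X)|\ge\beta_k-1/n$. Rearranging and using Lemma 5.2, we obtain

$$\lambda_j\beta_k\le\frac{n_0+2}{2\eta n}+\frac{8p_*}n\sum_{j_0<l\le j}\lambda_l2^l .$$

As $\lambda_l/\lambda_j\le(3/2)^{j-l}$, this gives $\beta_k\le C_*(3/4)^j+128p_*$. Claim (a) follows.

*(b) If $n\ge n_0$ is a power of two and $\varphi(n,t)\le3/4$, then $\varphi(32n,t/2)\le3/4$.*

Every characteristic function $\phi$ satisfies $1-|\phi(t)|\le4(1-|\phi(t/2)|)$. Hence $\varphi(n,t/2)\le15/16$.

Fix $x$ and write a word of length $64n$ as $u_1w_1\cdots u_{32}w_{32}$, with all factors of length $n$. Let $Q$ be the law under which $u_1w_1$ is drawn from $\mathbb P_x$, and each $u_{l+1}w_{l+1}$ is then drawn from $\mathbb P_{xw_l}$. After the first block, each transition of $Q$ uses a past whose last $n$ letters are correct. By (5.3),

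$$H(\mathbb P_x,Q)^2\le64nh_n^2/\varepsilon\le32p_*^2 .$$

Under $Q$, given all the $w_l$, the $u_l$ are independent, and the law of $u_l$ depends only on $(w_{l-1},w_l)$. Let $\phi_l$ be the conditional characteristic function at $t/2$ of the sum over $u_l$. Then $E_Q[\,|\phi_l|\mid w_1,\dots,w_{l-1}]\le15/16$. By Jensen's inequality,

$$E_Q\Big|E_Q\big[e^{itS_{32n}/2}\mid u_{17}w_{17}\cdots u_{32}w_{32}\big]\Big|\le E_Q\prod_{l=1}^{16}|\phi_l|\le(15/16)^{16}<\tfrac12 .$$

The left side equals $\sum_w|\sum_uQ(uw)e^{itS(u)/2}|$, where $u,w$ range over $\mathcal A^{32n}$ and $S(u)$ is the sum of the jumps in $u$. Replacing $Q$ by $\mathbb P_x$ changes it by at most $2H(\mathbb P_x,Q)\le1/4$. This proves (b).

By (a) and (b), there is a power of two $n_1\le C_*$ with $\varphi(32^ln_1,\pi2^{-l})\le3/4$ for all $l\ge0$. Since $|\mathbb Ee^{itY}|\ge1-t^2\mathbb EY^2/2$, we get $\mathbb E_xS_{32^ln_1}^2\ge c\,4^l$ for every $x$. The lemma follows because $\rho_j$ is non-decreasing. ∎

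### 5.5 Functional scaling limit

Set $t_j=B_j/\rho_j$.

**Lemma 5.5 (Step 3).** *If the absolute constant $t_*>0$ is small enough, and $p_*$ is then small enough, there is $j_1$, depending only on $\varepsilon$ and $(h_n)$, such that for $j\ge j_1$,*

$$t_j\le t_*,\qquad\rho_{j+1}\ge\tfrac43\rho_j,\qquad t_{j+1}\le\tfrac34t_j+Cp_{j+1}.$$

*Proof.* For $k,l\le2^j$, the Markov property, (5.1) and Lemma 5.3 give

$$\big|\mathbb E_xS_{k+l}^2-\mathbb E_xS_k^2-\mathbb E_x\mathbb E_{U_k}S_l^2\big|\le2\sigma_jB_j.\tag{5.7}$$

By Lemma 5.1, $\sigma_j\le C(\rho_j+B_j)$. Take $k=l$ attaining $\rho_j$ for the lower bound, and use (5.5) for $B_{j+1}$. We obtain

$$\sigma_{j+1}^2\le2\sigma_j^2(1+t_j),\qquad\rho_{j+1}^2\ge2\rho_j^2\big(1-Ct_j(1+t_j)\big),\tag{5.8}$$

$$B_{j+1}\le B_j+Cp_{j+1}(B_j+\rho_j).\tag{5.9}$$

Choose $t_*$ so that $t_j\le t_*$ implies $\rho_{j+1}\ge\frac43\rho_j$. In that case (5.9) gives $t_{j+1}\le\frac34t_j+Cp_{j+1}$, which is at most $t_*$ if $p_*$ is small. So the inequality $t_j\le t_*$ persists once it holds.

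As long as $t_j>t_*$, (5.9) gives $B_{j+1}\le2^{1/10}B_j$, again for small $p_*$. By Lemma 5.4, this can last for at most $C_*$ indices. ∎

**Proof of part 1).** Summing the last inequality of Lemma 5.5 gives $\sum_{j_1\le i\le j}t_i\le C+C\Lambda(2^j)$. By (5.8),

$$c_*e^{-C\Lambda(2^j)}\le2^{-j}\rho_j^2\le2^{-j}\sigma_j^2\le C_*e^{C\Lambda(2^j)}.\tag{5.10}$$

Let $2^j\le n<2^{j+1}$ with $j\ge j_1$, and let $k\le2^j$ attain $\rho_j$. By (5.1), $\mathbb E_x[S_n\mid U_k]-\mathbb E_xS_n$ differs from $S_k$ by at most $2B_{j+1}$. By (5.9), this is at most $\rho_j/2$ when $t_*$ and $p_*$ are small. Together with Lemma 5.1, this gives

$$\operatorname{Var}_xS_n\ge\rho_j^2/4\qquad\text{and}\qquad\max_{l\le2^{j+1}}\|S_l\|_4\le C\rho_j.\tag{5.11}$$

Hence (3.1) holds, the remaining small values of $n$ being covered by ellipticity. Also $\sigma_j=o(2^j)$ by (5.8), so $\mathbf m$ is indeed the drift from every past.

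**Proof of part 2).** Now $p_j\to0$, so $t_j\to0$ uniformly in $f$. Let $V_n=\operatorname{Var}_oS_n$ and fix $T\ge1$. By (5.11) and Lemma 5.3, uniformly in $k\le Tn$ and in $x,y$,

$$\|S_k\|_4=O(\sqrt{V_n}),\qquad d_k(x,y)=o(\sqrt{V_n}),\qquad\mathbb E_xS_k=o(\sqrt{V_n}).$$

Apply Hölder's inequality to an optimal coupling, interpolating between $L^1$ and $L^4$. This gives $\mathbb E_xS_k^2=V_k+o(V_n)$. By (5.7),

$$V_{k+l}=V_k+V_l+o(V_n)\qquad(k+l\le Tn).\tag{5.12}$$

Since $V_n\to\infty$, we deduce $V_{\lfloor nt\rfloor}/V_n\to t$ for rational $t$. As (5.12) also makes $V$ monotone up to $o(V_n)$, the convergence is locally uniform in $t$. In particular $V_n/n$ is slowly varying.

Fix a real $s$ and a large integer $R$, and let $k=\lfloor n/R\rfloor$. By (5.11), $\|S_k\|_3^3\le CV_k^{3/2}$ for large $n$. Taylor's formula gives, uniformly in $x$,

$$\mathbb E_xe^{isS_k/\sqrt{V_n}}=1-\frac{s^2}{2R}+O(|s|^3R^{-3/2})+o(1).$$

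Apply this to $R$ successive blocks using the Markov property. Let $n\to\infty$, then $R\to\infty$. We find that $S_n/\sqrt{V_n}$ converges to the standard normal law, uniformly in $x$ and $f$. This uniformity, the Markov property and $V_{\lfloor nt\rfloor}/V_n\to t$ give the Brownian finite-dimensional distributions.

Finally, (5.11) and $\rho_{j+1}\ge\frac43\rho_j$ give

$$\|S_k\|_4^4\le C_*(k/n)^{8/5}V_n^2\qquad(1\le k\le n).$$

Tightness follows from Kolmogorov's criterion.

**Proof of part 3).** Here $\sum p_j<\infty$. By monotonicity $h_n=o(n^{-1/2})$, and by Lemma 5.5 $\sum t_j<\infty$. By (5.8) the sequence $2^{-j}\sigma_j^2$ converges, and by (5.10) its limit is positive. The proof of part 2) shows that $\sigma_j^2\sim V_{2^j}$. Slow variation then shows that $V_n/n$ has the same limit.

**Arbitrary dimension.** For unit $\vartheta$, the oscillation of $\langle\vartheta,f\rangle$ lies between two positive constants. This gives part 1), and the convergence in part 3) follows by polarization. For (1.2), fix $\vartheta\neq0$ and apply the one-dimensional estimates to $\langle\Gamma_n^{-1/2}\vartheta,f\rangle$, rescaled to have oscillation $1$. This function depends on $n$, which is allowed because all the estimates are uniform in $f$. We obtain tightness and the Gaussian limit of each increment, uniformly in the past. The Markov property gives the independence of the limiting increments. ∎

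## 6. Proof of Theorem 3.3

### 6.1 Preliminaries

A simple PRW is specified by its local drift $b:\mathcal L\to[-\frac12,\frac12]$, through $q(\pm1\mid x)=(1\pm b(x))/2$. Its *innovations* $\xi_k=X_k-b(U_{k-1})$ are martingale differences with conditional variance $1-b(U_{k-1})^2\ge3/4$. For $k\le0$ they are read off $U_0$ by the same formula.

Let $P$ be the transition operator. For a function $F$ on $\mathcal L$, put

$$\nabla F(x)=\tfrac12\big(F(x+)-F(x-)\big),\qquad\Sigma_NF=\sum_{k=0}^{N-1}F(U_k),$$

where $x\pm$ is the past $x$ followed by the letter $\pm1$. Then $F(U_{k+1})-PF(U_k)=\nabla F(U_k)\xi_{k+1}$.

A function has *range $r$* if it depends only on the last $r$ letters. It is *odd* if it changes sign when all letters do. We call $b$ *$r$-regular* if it is odd, has range $r$, and the laws of $X_{r+1}\cdots X_{2r}$ from any two pasts are within $1/4$ in total variation. Then $P^{2r}$ divides the oscillation of functions of range $r$ by at least $4$. There is a unique invariant law $\mu$, and odd functions are centred under it.

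For centred $F$ of range $r$, set $\mathcal GF=\sum_{k\ge0}P^kF$. Then

$$\Sigma_NF=\mathcal GF(U_0)-\mathcal GF(U_N)+\sum_{k<N}\nabla\mathcal GF(U_k)\,\xi_{k+1}.\tag{6.1}$$

With $u=\mathcal Gb$ and $\chi=1+\nabla u$, this yields

$$S_N=\mathcal M_N+u(U_0)-u(U_N),\qquad\mathcal M_N=\sum_{k<N}\chi(U_k)\xi_{k+1}.\tag{6.2}$$

The function $u$ is odd and $\chi$ is even. Define

$$\kappa=\mu(\chi),\qquad\sigma^2=\mu(\chi^2),\qquad\mathsf a(F)=\sup_x\mathbb E_x\Sigma_r|F| .$$

The number $\kappa$ measures the response of the walk to a small added drift, and $\sigma$ measures its fluctuations. A drift of order $n^{-1/2}$ has a visible effect over $n$ steps only if these two numbers are comparable. The construction is designed to keep them so.

Given $M_1,M_2\ge1$, call $(b,r)$ *good* if $b$ is $r$-regular, $|b|\le\frac12(1-r^{-1/2})$, $\kappa\ge1$, and

$$\sigma\le M_1\kappa,\qquad\mathsf a(\chi^2)\le M_2\,r\kappa^2,\qquad\sup|u|\le\kappa\sqrt r.\tag{6.3}$$

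The pair $(0,1)$ is good.

### 6.2 Adding one scale of memory

Let $L\ge1$, let $\psi(w)=\max(-L,\min(w,L))$, and let $K$ be a perfect square. Given a good pair $(b,r)$ and $\delta\ge0$, set $n=Kr$, $r'=2n$ and

$$W(U_0)=\frac{\xi_{1-n}+\dots+\xi_0}{\sqrt n},\qquad\theta=\frac\delta{\sqrt n}\,\psi(W),\qquad b'=b+\theta.\tag{6.4}$$

Primes refer to the pair $(b',r')$.

**Proposition 6.1.** *There are absolute constants $L,M_1,M_2$ such that the following holds for all large enough $K$ and all small enough $\delta_0>0$. If $(b,r)$ is good and $0\le\delta\le\delta_0$, then $(b',r')$ is good and*

$$(1+\delta/4)\kappa\le\kappa'\le2\kappa.$$

*Proof.* The constants are chosen in the order $L,M_1,M_2,K,\delta_0$, with $\delta_0L\le1/4$. In this proof $C$ depends on none of them. We use Lemmas 7.1 and 7.2 below.

*(a) Regularity.* The function $\theta$ is odd, has range $n+r\le r'$, and satisfies $|\theta|\le\delta L/\sqrt n$. This gives the required bound on $|b'|$.

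By Lemma 7.2, $\mathbb P_x'$ and $\mathbb P_x$ are within $C\delta L$ in total variation over $2r'$ steps. For the unperturbed chain, the laws of the letters after time $r'=2Kr$, from any two pasts, are within $4^{-K}$. Thus $b'$ is $r'$-regular.

Since $P'u=Pu+\theta\nabla u$, we have $u-P'u=b'-\chi\theta$. All these functions are odd, so $u'=u+\mathcal G'(\chi\theta)$. Writing $R=\nabla\mathcal G'$ and $G=\chi-\kappa$, we get

$$\chi'=\chi+R(\chi\theta)=\chi+\kappa R\theta+R(G\theta).\tag{6.5}$$

*(b) The uniform bounds.* Lemma 7.1 applied to $\chi^2-\sigma^2$ gives, for large $K$,

$$\|\Sigma_{r'}\chi^2\|_2\le r'\sigma^2+CM_2\,r\kappa^2\sqrt K\le2M_1^2r'\kappa^2 .$$

By Lemma 7.2, $\mathsf a'(\chi^2)\le CM_1^2r'\kappa^2$. The Cauchy–Schwarz inequality then gives $\mathsf a'(\chi\theta)\le C\delta LM_1\kappa\sqrt{r'}$. By Lemma 7.1 for the new chain, and for small $\delta_0$,

$$\sup|u'|\le\kappa\sqrt r+C\delta LM_1\kappa\sqrt{r'}\le\kappa\sqrt{r'},$$

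$$\mathsf a'(\chi'^2)\le2\mathsf a'(\chi^2)+C\mathsf a'(\chi\theta)^2\le CM_1^2r'\kappa^2 .$$

We take $M_2=CM_1^2$, with $C$ from the last bound. The last two conditions in (6.3) will follow once $\kappa'\ge\kappa$ is known.

*(c) Change of the invariant law.* Let $F$ be $\chi$ or $\chi^2$, let $\bar F=F-\mu(F)$, and put

$$Y=\Sigma_r\bar F+\mathcal G\bar F(U_r)-\mathcal G\bar F(U_0).$$

By (6.1), $\mathbb E_xY=0$ for all $x$. By Lemma 7.1, $\|Y\|_2\le C\mathsf a(F)$. Lemma 7.2 therefore gives $|\mathbb E'_xY|\le C\delta LK^{-1/2}\mathsf a(F)$.

On the other hand, stationarity gives $\mathbb E'_{\mu'}Y=r(\mu'(F)-\mu(F))$. Use (6.3), $\mathsf a(\chi)\le r\sqrt{M_2}\,\kappa$ and $\sigma\ge\kappa$. For large $K$ we obtain

$$|\mu'(\chi)-\kappa|\le\delta\kappa/8,\qquad\mu'(\chi^2)^{1/2}\le\sigma+\delta\kappa/8.\tag{6.6}$$

*(d) The main term.* In (d) and (e) we work with the two-sided stationary version of the new chain, and $|\cdot|_p$ denotes its $L^p$ norm.

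We have $\xi_k=\xi_k'+\theta(U_{k-1})$. So $W=W(U_0)$ differs by at most $\delta L$ from the martingale sum $W'=n^{-1/2}(\xi'_{1-n}+\dots+\xi_0')$. Hence $|\theta|_2\le2\delta/\sqrt n$, and Lemma 7.1.3 gives

$$|R\theta|_2\le C_1\delta\tag{6.7}$$

with $C_1$ absolute.

Let $\zeta_k=\xi'_k/(1-b'(U_{k-1})^2)$, so that $\mathbb E'[F(U_1)\zeta_1\mid U_0]=\nabla F(U_0)$ for every $F$. Take $F=P'^k\theta$ and sum over $k$. By stationarity,

$$\mu'(R\theta)=\sum_{k\ge0}\mathbb E'[\theta(U_0)\zeta_{-k}]=\delta\sum_{l\ge0}\mathbb E'[\psi(W)Y_l],\qquad Y_l=\frac1{\sqrt n}\sum_{ln\le k<(l+1)n}\zeta_{-k}.$$

Here $|Y_l|_2\le2$ and $\mathbb E'[W'Y_0]=1$.

We also have $|\psi(W)-W'|\le\delta L+W'^2/L$. Given $U_{-n}$, this difference therefore has $L^2$ norm at most $\eta=\delta L+C/L$. So the term $l=0$ is at least $1-2\eta$.

Since $\mathbb E'[W'\mid U_{-n}]=0$, the function $P'^n(\psi(W))$ is bounded by $\eta$. It is odd and has range $r'$. By regularity,

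$$\big|\mathbb E'[\psi(W)\mid U_{-ln}]\big|\le2\eta\,4^{-\lfloor(l-1)/4\rfloor}\qquad(l\ge1).$$

As $Y_l$ is a function of $U_{-ln}$, the terms $l\ge1$ total at most $C\eta$ in modulus. Choosing $L$ large and $\delta_0$ small gives

$$\mu'(R\theta)\ge\delta/2.\tag{6.8}$$

*(e) The remainder.* The function $G$ averages out over a time $r$, whereas $\theta$ varies over a time $n$. Let $\ell=r\sqrt K$, which divides $r'$, and write

$$\Sigma_\ell(G\theta)=\theta(U_0)\,\Sigma_\ell G+\sum_{k<\ell}G(U_k)\big(\theta(U_k)-\theta(U_0)\big).$$

Lemma 7.1 for the old chain, followed by Lemma 7.2, gives

$$|\Sigma_\ell G|_2\le C\sqrt{M_2}\,\kappa\,\ell K^{-1/4},\qquad|\Sigma_\ell(G^2)|_2\le CM_2\kappa^2\ell .$$

For $k<\ell$, the quantity $\sqrt n\,(W(U_k)-W(U_0))$ is the difference of two sums of $k$ consecutive innovations $\xi$. Each sum has $L^4$ norm at most $C\sqrt\ell+\ell\delta L/\sqrt n\le C\sqrt\ell$. Since $\psi$ is $1$-Lipschitz,

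$$|\theta(U_k)-\theta(U_0)|_4\le C\delta n^{-1/2}K^{-1/4}.$$

The Cauchy–Schwarz inequality, first in $k$ and then in the expectation, now gives

$$|\Sigma_\ell(G\theta)|_2\le CL\sqrt{M_2}\,K^{-1/4}\,\delta\kappa\,\ell/\sqrt n .$$

Sum over $r'/\ell$ consecutive intervals and apply Lemma 7.1.3. For large $K$,

$$|R(G\theta)|_2\le CL\sqrt{M_2}\,K^{-1/4}\delta\kappa\le\delta\kappa/8.\tag{6.9}$$

*(f) Conclusion.* Inserting (6.6)–(6.9) into (6.5) gives

$$(1+\delta/4)\kappa\le\kappa'\le\big(1+(C_1+\tfrac14)\delta\big)\kappa,\qquad\sigma'\le\sigma+(C_1+\tfrac14)\delta\kappa .$$

With $M_1=4C_1+1$, we get $\sigma'\le M_1(1+\delta/4)\kappa\le M_1\kappa'$. For small $\delta_0$ we also have $\kappa'\le2\kappa$. ∎

### 6.3 The limit walk

Given amplitudes $\delta_j\in[0,\delta_0]$ for $j\ge1$, iterate Proposition 6.1 from $(b_1,r_1)=(0,1)$. This produces good pairs $(b_j,r_j)$ with

$$r_j=(2K)^{j-1},\qquad n_j=Kr_j,\qquad b_{j+1}=b_j+\theta_j,\qquad(1+\delta_j/4)\kappa_j\le\kappa_{j+1}\le2\kappa_j .$$

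Let $\mathbb P^{(j)}$ refer to $b_j$, and $\mathbb P$ to the uniform limit $b=\lim b_j$. Since $\theta_j$ has range $r_{j+1}$, the limit walk satisfies

$$\operatorname{var}_k\le2L\sum_{j:\,r_{j+1}>k}\frac{\delta_j}{\sqrt{n_j}},\qquad|b-b_j|\le L\sum_{i\ge j}\frac{\delta_i}{\sqrt{n_i}}\le\frac{2L\delta_0}{\sqrt{n_j}}.\tag{6.10}$$

The asymptotic variance under $\mathbb P^{(j)}$ is $s_j^2=\mu_j(\chi_j^2(1-b_j^2))$, and $\frac34\kappa_j^2\le s_j^2\le M_1^2\kappa_j^2$. For $N\ge r_j$ and every $x$,

$$|\mathbb E_x^{(j)}S_N|\le2\kappa_j\sqrt{r_j},\qquad|\mathbb E_x^{(j)}S_N^2-Ns_j^2|\le C\kappa_j^2\sqrt{Nr_j},\qquad\mathbb E_x^{(j)}|S_N|^p\le C_p(\kappa_j\sqrt N)^p,\tag{6.11}$$

with constants independent of $K$. Indeed, (6.2) and (6.3) give $|S_N-\mathcal M_N|\le2\kappa_j\sqrt{r_j}$. By (6.1) and Lemma 7.1, applied to $\chi_j^2(1-b_j^2)-s_j^2$, we have $\mathbb E_x^{(j)}\mathcal M_N^2=Ns_j^2+O(r_j\kappa_j^2)$. The moments of $\mathcal M_N$ are bounded by Burkholder's inequality and Lemma 7.1.1.

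Now let $n_j\le N\le n_{j+1}$. By (6.10) and Lemma 7.2, the density of $\mathbb P_x$ with respect to $\mathbb P_x^{(j)}$ over $N$ steps is within $C\delta_0\sqrt K$ of $1$ in $L^2$. Fix $K$ large and then $\delta_0$ small. By (6.11), for every $x$,

$$\mathbb E_xS_N^2\ge N\kappa_j^2/3\qquad\text{and}\qquad|\mathbb E_xS_N|\le\kappa_j\sqrt N/3 .$$

Thus, under every initial distribution,

$$\operatorname{Var}S_N\ge\tfrac29N\kappa_j^2,\qquad\|S_N\|_p\le C_p\kappa_j\sqrt N\qquad(n_j\le N\le n_{j+1}).\tag{6.12}$$

From now on $K$ and $\delta_0$ are absolute constants. The finitely many times $N<n_1$ are covered by ellipticity.

### 6.4 Choice of the amplitudes

**Proof of part 1).** Let $\bar v(k)=\min(v_k,k^{-1/2})$ and

$$\delta_j=\delta_0\sqrt{n_j}\,\big(\bar v(r_{j+1})-\bar v(r_{j+2})\big)\in[0,\delta_0].$$

The first sum in (6.10) telescopes. Since $2L\delta_0\le1$, it gives $\operatorname{var}_k\le v_k$. For $n_J\le N\le n_{J+1}$, summation by parts gives

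$$\sum_{j<J}\delta_j\ge\frac{\delta_0}2\sum_{j<J}\sqrt{n_j}\,\bar v(r_{j+1})-\delta_0\ge c\sum_{k\le N}\frac{\bar v(k)}{\sqrt k}-C .$$

For the second inequality, group the indices $k$ in the intervals $[r_{j+1},r_{j+2})$, $j<J$. The remaining indices contribute $O(1)$, because $\bar v(k)/\sqrt k\le1/k$. Since $\kappa_J\ge\prod_{j<J}(1+\delta_j/4)$, the claim follows from (6.12).

**Proof of part 2).** By monotonicity, there is $c'>0$ such that $v_{r_{j+1}}\ge c'/\sqrt{n_j}$ for infinitely many $j$. Let $\delta=\min(\delta_0,c'/(4L))$. Set $\delta_j=\delta$ along a subsequence $j(1)<j(2)<\cdots$ of these indices, called *active*, and $\delta_j=0$ elsewhere. Then (6.10) gives $\operatorname{var}_k\le v_k$.

The drift $b_{j(i)}$ is determined by the earlier active indices and defines a finite Markov chain. By the central limit theorem for such chains, we can choose $j=j(i)\ge j(i-1)+i$ so large that the following holds. For all $x$ and all $N\ge n_j$, the distribution function of $S_N/(s_j\sqrt N)$ under $\mathbb P_x^{(j)}$ is within $1/i$ of the standard normal one.

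At each active index $\kappa$ is multiplied by at least $1+\delta/4$. At the other indices $s_j$ does not change, and $s_j/\kappa_j$ stays between two positive constants. Hence

$$s_{j+1}\ge(1+\delta/8)s_j$$

for infinitely many active $j$. We restrict to these indices. Fix an initial distribution and a large integer $T$, and set

$$N=Tn_j,\qquad Y_j=\frac{S_N}{s_j\sqrt N}.$$

The gaps between active indices diverge. By (6.10) and Lemma 7.2, the density of $\mathbb P$ with respect to $\mathbb P^{(j+1)}$ over $N$ steps therefore tends to $1$ in $L^2$. By (6.11) at index $j+1$, the fourth moments of $Y_j$ are bounded and, for $T$ large,

$$\liminf\operatorname{Var}Y_j\ge(1+\delta/8)^2-CT^{-1/2}>1 .$$

Suppose that some normalization of $S_n$ converged to the standard normal law. By convergence of types, a subsequence of $Y_j$ would converge to a normal variable $Y$ of variance greater than $1$.

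However, by Lemma 7.2, the density of $\mathbb P$ with respect to $\mathbb P^{(j)}$ over $N$ steps is bounded in every $L^p$, uniformly in $j$. Under $\mathbb P^{(j)}$, the variable $Y_j$ is asymptotically standard normal. Hölder's inequality gives

$$\mathbb P(Y>y)\le C_{p,T}\exp\Big(-\big(1-\tfrac1p\big)\frac{y^2}2\Big)\qquad(y>0,\ p>1).$$

This forces $\operatorname{Var}Y\le1$, a contradiction.

**Proof of part 3).** Here $v_k\ge c'/\sqrt k$ for some $c'>0$ and all $k$. Take $\delta_j=\delta>0$ constant. By (6.10), $\operatorname{var}_k\le C\delta/\sqrt k\le v_k$ if $\delta$ is small. Put

$$H=\frac12+\frac{\log(1+\delta/4)}{\log(2K)} .$$

By (6.12) and the growth of $\kappa_j$, we have $\operatorname{Var}S_N\ge cN^{2H}$ and

$$\|S_k\|_p\le C_p(k/N)^H\sqrt{\operatorname{Var}S_N}\qquad(1\le k\le N,\ p\ge2).$$

The Markov property and Kolmogorov's criterion give tightness and the stated Hölder regularity of the limit points. Uniform integrability gives variance $1$ at time $1$. The limiting paths have zero quadratic variation, and a continuous martingale or Lévy process started at $0$ with this property is deterministic. ∎

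## 7. Two auxiliary lemmas

We keep the notation of Section 6.1.

**Lemma 7.1.** *Let $b$ be $r$-regular, let $F$ have range $r$, and let $p\ge2$.*

1. *One has $\|\Sigma_r|F|\|_p\le C_p\,\mathsf a(F)$ and $\mathsf a(F-\mu(F))\le2\mathsf a(F)$.*
2. *If $\mu(F)=0$, then for $N\ge r$,*
$$\sup|\mathcal GF|\le C\mathsf a(F),\qquad\mathsf a\big((\nabla\mathcal GF)^2\big)\le C\mathsf a(F)^2,\qquad\|\Sigma_NF\|_p\le C_p\,\mathsf a(F)\sqrt{N/r}.$$
3. *If $\mu(F)=0$, then $\mu\big((\nabla\mathcal GF)^2\big)\le Cr^{-1}\,\mathbb E_\mu[(\Sigma_rF)^2]$.*

*Proof.* 1. For integer $p$, expand the power, order the times and apply the Markov property successively. This gives Khasminskii's bound $\mathbb E_x[(\Sigma_r|F|)^p]\le p!\,\mathsf a(F)^p$. The second inequality follows from $r|\mu(F)|\le\mathsf a(F)$.

2. The function $\sum_{k<2r}P^kF$ is centred, has range $r$ and is bounded by $2\mathsf a(F)$. Its images under the powers of $P^{2r}$ decay geometrically and sum to $\mathcal GF$. This gives the first bound. By part 1, the martingale in (6.1) then has increments of $L^p$ norm at most $C_p\mathsf a(F)$ over intervals of length at most $r$. The second bound follows from $1-b^2\ge3/4$, and the third from Burkholder's inequality.

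3. By (6.1), $\frac34\mu((\nabla\mathcal GF)^2)\le\lim N^{-1}\mathbb E_\mu[(\Sigma_NF)^2]$. Under $\mathbb P_\mu$, the sums $Y_i$ of $F(U_k)$ over successive intervals of length $r$ are stationary. By regularity they are $\phi$-mixing, with $\phi(i)\le C2^{-i}$. It remains to sum Ibragimov's inequality $|\operatorname{Cov}(Y_0,Y_i)|\le2\phi(i)^{1/2}\,\mathbb E_\mu Y_0^2$, see [17, Section 20]. ∎

**Lemma 7.2.** *Let $b,b'$ be any two drifts with values in $[-\frac12,\frac12]$ and $|b'-b|\le\beta\le1$. Let $Z_N$ be the density of $\mathbb P'_x$ with respect to $\mathbb P_x$ over $N$ steps, and take the norms $\|\cdot\|_p$ under $\mathbb P$. Then $\|Z_N\|_p\le\exp(C_pN\beta^2)$ for all $p\ge1$. If $N\beta^2\le1$, then also*

$$\|Z_N-1\|_2\le C\beta\sqrt N\qquad\text{and}\qquad\sup_x\|Y\|_{L^p(\mathbb P'_x)}\le C\|Y\|_{2p}$$

*for every function $Y$ of $U_N$.*

*Proof.* One has

$$Z_N=\prod_{k<N}\Big(1+\frac{b'-b}{1-b^2}(U_k)\,\xi_{k+1}\Big).$$

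Each factor is positive, has conditional mean $1$, and is within $2\beta$ of $1$. Its conditional $p$th moment is therefore at most $1+C_p\beta^2$, which gives the first bound. The second follows from $\mathbb E_x(Z_N-1)^2=\mathbb E_xZ_N^2-1$, and the third from the Cauchy–Schwarz inequality. ∎
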